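# A one-reflection proof of Suter's parametrization of abelian ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suter parametrized the nonzero abelian ideals of a Borel subalgebra by pairs consisting of a long positive root and a coset in a finite Coxeter group. We give a short, case-free proof. After one affine reflection, the inequalities defining the relevant alcoves fall into three groups, and these are exactly the three conditions on Suter's parameters. Only textbook facts about root systems and reflection groups are assumed.

## 1. The theorem

Let $\mathfrak g$ be a complex simple Lie algebra of rank $l$ with Borel subalgebra $\mathfrak b$. Let $\Phi\supset\Phi^+$ be the roots and positive roots, $\alpha_1,\dots,\alpha_l$ the simple roots, $\theta$ the highest root, $\rho$ half the sum of the positive roots, and $W$ the Weyl group. Put $\alpha_0=-\theta$. If there is only one root length, all roots count as long.

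Let $(\ ,\ )$ be a $W$-invariant inner product on the real span of $\Phi$. Write $\gamma^\vee=2\gamma/(\gamma,\gamma)$, and let $g=1+(\rho,\theta^\vee)$ be the dual Coxeter number. Scale the inner product so that $\theta^\vee=g\theta$.

The *walls* are the hyperplanes $H_{\gamma,k}=\{p:(\gamma,p)=k\}$ with $\gamma\in\Phi$ and $k\in\mathbb Z$. The *alcoves* are the components of their complement. The dominant chamber and the fundamental alcove are
$$C=\{p:(\gamma,p)>0\ \ \forall\gamma\in\Phi^+\},\qquad A=\{p\in C:(\theta,p)<1\}.$$
The affine Weyl group $\widehat W$, with length function $\ell$, is generated by the reflections $s_0,\dots,s_l$ in $H_0=H_{\theta,1}$ and $H_i=H_{\alpha_i,0}$ $(1\le i\le l)$. Thus
$$s_0p=s_\theta p+\theta^\vee,\qquad \rho\in A,\qquad s_j\rho=\rho-\alpha_j\quad(0\le j\le l).$$
This is Suter's action of $\widehat W$. He takes $A$ closed, which makes no difference here, because no point of $\widehat W\rho$ lies on a wall.

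For a long positive root $\varphi$, put $L(\varphi)=(\rho,\theta^\vee-\varphi^\vee)$ and
$$\widehat W_{\perp\varphi}=\langle s_j: 0\le j\le l,\ \alpha_j\perp\varphi\rangle,\qquad 
W_{\perp\varphi}=\langle s_j: 1\le j\le l,\ \alpha_j\perp\varphi\rangle .$$
Let $M_\varphi$ be the set of shortest representatives of the cosets in $W_{\perp\varphi}\backslash\widehat W_{\perp\varphi}$.

**Theorem** (Suter [S1, Proposition 4 and Theorem 11]).

**(a)** *For each long positive root $\varphi$ there is a unique shortest $w_\varphi\in W$ with $w_\varphi\varphi=\theta$. Its length is $L(\varphi)$.*

**(b)** *The map $(\varphi,v)\mapsto s_0w_\varphi v$ is a bijection*
$$\coprod_{\varphi\in\Phi^+\text{ long}}M_\varphi\ \longrightarrow\ \{x\in\widehat W: x\rho\in 2A\setminus A\}.$$

**(c)** *For each such pair there is a unique abelian ideal $\mathfrak a^{\varphi,v}$ of $\mathfrak b$ whose roots sum to $s_0w_\varphi v\rho-\rho$. The map $(\varphi,v)\mapsto\mathfrak a^{\varphi,v}$ is a bijection onto the set of nonzero abelian ideals of $\mathfrak b$.*

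## 2. Earlier proofs, and what is new

Peterson encoded abelian ideals by elements of $\widehat W$ (see [K]). Cellini and Papi [CP1] showed that these elements correspond to the alcoves in $2A$. Given this dictionary, the substance of the theorem is (b). It has been approached as follows.

* **Suter.** The preprint [S1] tests $s_0w_\varphi v\rho$ against the inequalities defining $2A$, and postpones those for simple roots not orthogonal to $\theta$. It obtains exhaustiveness by computing $\sum_\varphi|M_\varphi|=2^l-1$ type by type. The journal version [S2] presents the description as independent of the classification.
* **Panyushev** [P] independently attached the long root $\varphi$, the *rootlet*, to an ideal. By inductions that add one root at a time, he proved that each fibre has a least and a greatest element, and he identified the least one. His preprint describes the whole fibre without a case-free proof.
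* **Cellini and Papi** [CP2] gave a case-free treatment that also refines the theorem. They partition the ideals by the translation part of $x$, and write these translations as orthogonal sums of highest roots of nested subsystems. They then identify the ideals with given translation part and rootlet with a coset space, and relate the pieces to one another.
* **Cellini, Möseneder Frajria, Papi and Pasquali** [CMPP] extended the theory to $\mathbb Z_2$-graded Lie algebras. For the fibres attached to simple roots, they first prove that a minimum exists and then determine the poset structure.

These descriptions and all numbered references to [S1], [P], [CP2] and [CMPP] follow the arXiv versions. I have not been able to consult the full text of [S2].

**What is new is the proof of (b).** We do not construct elements and then show that none is missing. We write an *arbitrary* $x\in\widehat W$ as $s_0wv$, with $w\in W$ and $vA\subset C$, and translate the condition $x\rho\in2A\setminus A$ into conditions on $w$ and $v$. One chain of equivalences gives membership, injectivity and exhaustiveness together. It needs no classification, counting, Kostant norm criterion, induction through the fibres, or analysis of translation parts.

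The geometric reason is that every wall strictly separating the point $s_0(0)=\theta^\vee$ from an alcove in $2A\setminus A$ is parallel to $\theta$. This forces $v$ into $\widehat W_{\perp\varphi}$.

Parts (a) and (b) are proved in §4. So that nothing is hidden in a citation, §5 also proves Peterson's dictionary, which gives (c).

## 3. Standard facts

We use the following facts from [B] and [H]. For $w\in W$ put $\Phi_w=\{\gamma\in\Phi^+:w^{-1}\gamma\notin\Phi^+\}$.

**(F1)** $W$ acts simply transitively on the chambers, and $\widehat W$ on the alcoves. If $v=s_{j_1}\cdots s_{j_k}$ is reduced, the walls separating $A$ from $vA$ are the $k$ distinct hyperplanes $s_{j_1}\cdots s_{j_{m-1}}H_{j_m}$, $1\le m\le k$. Moreover, $\ell(s_jv)<\ell(v)$ if and only if $H_j$ separates $A$ from $vA$.

**(F2)** Let $G=\langle s_j:j\in J\rangle$. Reduced words of elements of $G$ use only letters from $J$. Each coset $Gv$ has a unique shortest element $u$, characterized by $\ell(s_ju)>\ell(u)$ for all $j\in J$.

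**(F3)** The set $\Phi_w$ has $\ell(w)$ elements, and their sum is $\rho-w\rho$. The long roots form the orbit $W\theta$. The stabilizer of $\theta$ is the Weyl group of the root system $\Phi\cap\theta^\perp$.

**(F4)** If two roots have positive inner product, their difference is a root or zero. For every root $\gamma$, the vector $\theta-\gamma$ is a nonnegative integer combination of simple roots. Finally,
$$\Phi^+=\{\theta\}\sqcup\Delta_1\sqcup\Delta_0,\qquad\text{where }\Delta_i=\{\gamma\in\Phi^+:(\gamma,\theta^\vee)=i\}.$$

In particular, $(\gamma,p)\le(\theta,p)$ for all $p\in C$ and $\gamma\in\Phi$. Also, the map $\gamma\mapsto-s_\theta\gamma=\theta-\gamma$ permutes $\Delta_1$.

## 4. Proof of (a) and (b)

We first characterize $w_\varphi$ and $M_\varphi$. Lemma 1 is known; see [S1, Proposition 4], [P, §4] and [CMPP, §2].

**Lemma 1.** *Let $\varphi$ be a long positive root. Exactly one $w\in W$ satisfies $w\varphi=\theta$ and $\Phi_w\cap\Delta_0=\varnothing$. It has length $L(\varphi)$, and every other element sending $\varphi$ to $\theta$ is longer.*

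*Proof.* The elements $w$ with $w\varphi=\theta$ form a coset of the Weyl group of $\Phi\cap\theta^\perp$. That group permutes the positive systems of $\Phi\cap\theta^\perp$ simply transitively. So exactly one such $w$ has $w\Phi^+\cap\theta^\perp=\Delta_0$, that is, $\Phi_w\cap\Delta_0=\varnothing$.

For every $w$ in the coset, $\theta\notin\Phi_w$ because $\varphi$ is positive. Hence, by (F3),
$$L(\varphi)=(\rho-w\rho,\theta^\vee)=|\Phi_w\cap\Delta_1|=\ell(w)-|\Phi_w\cap\Delta_0|.\qquad\square$$

This proves (a). Call a wall $H_{\beta,k}$ *parallel to $\varphi$* if $\beta\perp\varphi$.

**Lemma 2.** *An element $v\in\widehat W$ lies in $M_\varphi$ if and only if $vA\subset C$ and every wall separating $A$ from $vA$ is parallel to $\varphi$.*

*Proof.* Let $v=s_{j_1}\cdots s_{j_k}$ be reduced. If $\alpha_{j_1},\dots,\alpha_{j_{m-1}}\perp\varphi$, the linear part of $s_{j_1}\cdots s_{j_{m-1}}$ fixes $\varphi$. In that case the $m$-th separating wall in (F1) is parallel to $\varphi$ exactly when $\alpha_{j_m}\perp\varphi$. So all separating walls are parallel to $\varphi$ if and only if all $\alpha_{j_m}\perp\varphi$. By (F2), this means $v\in\widehat W_{\perp\varphi}$.

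For such $v$, a wall $H_i$ with $i\ge1$ can separate $A$ from $vA$ only if $\alpha_i\perp\varphi$. So $vA\subset C$ if and only if $\ell(s_iv)>\ell(v)$ for all the generators $s_i$ of $W_{\perp\varphi}$. By (F2), this means $v\in M_\varphi$. $\square$

**Proof of (b).** Let $x\in\widehat W$ be arbitrary. The alcove $s_0xA$ lies in exactly one chamber $wC$, so there is a unique factorization
$$x=s_0wv,\qquad w\in W,\quad vA\subset C .$$
Put
$$\varphi=w^{-1}\theta,\qquad r=v\rho\in C,\qquad q=wr,\qquad p=s_0q=x\rho .$$

The point $p$ lies in $2A\setminus A$ if and only if
$$1<(\theta,p)<2,\qquad 0<(\gamma,p)<2\ \ (\gamma\in\Delta_1),\qquad 0<(\gamma,p)\ \ (\gamma\in\Delta_0).\tag{1}$$
The upper bounds for $\Delta_1$ are redundant, but keeping them is what makes the argument work. Since $p=s_\theta q+\theta^\vee$, we have
$$(\theta,p)=2-(\theta,q),\qquad
(\gamma,p)=\begin{cases}1-(\theta-\gamma,q)&\text{if }\gamma\in\Delta_1,\\ (\gamma,q)&\text{if }\gamma\in\Delta_0.\end{cases}\tag{2}$$
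As $\gamma\mapsto\theta-\gamma$ permutes $\Delta_1$, condition (1) becomes
$$0<(\theta,q)<1,\qquad -1<(\gamma,q)<1\ \ (\gamma\in\Delta_1),\qquad 0<(\gamma,q)\ \ (\gamma\in\Delta_0).$$
Regroup these inequalities as follows:

* **(i)** $(\theta,q)>0$;
* **(ii)** $(\gamma,q)>0$ for all $\gamma\in\Delta_0$;
* **(iii)** $|(\gamma,q)|<1$ for all roots $\gamma\not\perp\theta$.

Now use $(\gamma,q)=(w^{-1}\gamma,r)$ and $r\in C$.

Condition (i) says that the long root $\varphi$ is positive.

Condition (ii) says that $\Phi_w\cap\Delta_0=\varnothing$. Given (i), this means $w=w_\varphi$, by Lemma 1.

Condition (iii) says that $0<(\beta,r)<1$ for all positive roots $\beta\not\perp\varphi$. In other words, no wall $H_{\beta,k}$ with $\beta\not\perp\varphi$ separates $A$ from $vA$. Given (i), this means $v\in M_\varphi$, by Lemma 2.

We have shown that
$$x\rho\in2A\setminus A\iff \varphi\in\Phi^+,\quad w=w_\varphi,\quad v\in M_\varphi .$$
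Finally, for any pair $(\varphi,v)$ as in (b), we have $vA\subset C$ and $w_\varphi^{-1}\theta=\varphi$. So the unique factorization of $x=s_0w_\varphi v$ returns that same pair. This proves (b). $\square$

## 5. From alcoves to ideals: proof of (c)

Let $\mathfrak h\subset\mathfrak b$ be the Cartan subalgebra. An abelian ideal is $\mathfrak h$-stable. It contains no nonzero $h\in\mathfrak h$, since it would then also contain $\mathfrak g_\gamma=[h,\mathfrak g_\gamma]$ for some positive $\gamma$ with $\gamma(h)\ne0$. So it is a sum of root spaces. We may therefore identify abelian ideals with the sets $\Psi\subset\Phi^+$ such that
$$(\Psi+\Phi^+)\cap\Phi\subset\Psi,\qquad(\Psi+\Psi)\cap\Phi=\varnothing .$$

The next result is due to Peterson and to Cellini and Papi [K, CP1]. The proof is a direct form of the usual inversion-set argument; compare [P, §2].

**Proposition 3.** *The map*
$$x\longmapsto\Psi(x)=\{\gamma\in\Phi^+:(\gamma,x\rho)>1\}$$
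*is a bijection from $\{x\in\widehat W:x\rho\in2A\}$ onto the set of abelian ideals. Moreover, $|\Psi(x)|=\ell(x)$ and $x\rho=\rho+\sum_{\gamma\in\Psi(x)}\gamma$.*

*Proof.* Every positive root takes values in $(0,2)$ on $2A$, so $\Psi(x)$ is an abelian ideal. The walls separating $A$ from $xA$ are the $H_{\gamma,1}$ with $\gamma\in\Psi(x)$. Hence $\Psi(x)$ determines $x$ and has $\ell(x)$ elements.

We prove surjectivity and the sum formula by induction on $|\Psi|$, starting from $\Psi(1)=\varnothing$. Let $\gamma$ have least height in a nonempty abelian ideal $\Psi$. Then $\Psi'=\Psi\setminus\{\gamma\}$ is an abelian ideal, so $\Psi'=\Psi(x)$ for some $x$ with $xA\subset 2A$.

Regard a root $\alpha$ as the function $(\alpha,\cdot)$, and call the functions $\alpha+k$ with $k\in\mathbb Z$ *affine roots*. The group $\widehat W$ permutes them. Let $f_0,\dots,f_l$ be the affine roots $1-\theta,\alpha_1,\dots,\alpha_l$ composed with $x^{-1}$. Every affine root that is positive on $xA$ is a nonnegative integer combination of the $f_j$. Indeed, it suffices to check this for $x=1$, where $\alpha+k=k(1-\theta)+(k\theta+\alpha)$.

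Apply this to $f=1-\gamma$, which takes values in $(0,1)$ on $xA$. Since $(\nabla f,\nabla f)>0$, some $f_j$ occurring in $f$ satisfies $(\nabla f,\nabla f_j)>0$. We claim that $f=f_j$.

Suppose not. Then $f_j$ and $f'=f-f_j$ are both positive on $xA$, so both take values in $(0,1)$ there. In particular $f'$ is not an integer constant, so by (F4) it is an affine root. The affine roots with values in $(0,1)$ on $xA$ are
$$\alpha,\ \ 1-\alpha\quad(\alpha\in\Phi^+\setminus\Psi'),\qquad\qquad \alpha-1,\ \ 2-\alpha\quad(\alpha\in\Psi').$$
The constant terms of $f_j$ and $f'$ add up to $1$, which leaves two cases.

* $\{f_j,f'\}=\{\alpha,\,1-\beta\}$ with $\alpha,\beta\in\Phi^+\setminus\Psi'$. Then $\beta=\gamma+\alpha\notin\Psi$, although $\Psi$ is an ideal.
* $\{f_j,f'\}=\{\alpha-1,\,2-\beta\}$ with $\alpha,\beta\in\Psi'$. Then $\gamma+\alpha=\beta$ is a root, although $\Psi$ is abelian.

Both cases are impossible, so $f=f_j$. Thus $H_{\gamma,1}$ is the only wall separating $xA$ from its neighbour $xs_jA$. Hence $xs_jA\subset2A$ and $\Psi(xs_j)=\Psi$. The linear part of $x$ sends $\alpha_j$ to $\nabla f_j=-\gamma$, so
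$$xs_j\rho=x(\rho-\alpha_j)=x\rho+\gamma.\qquad\square$$

The point $x\rho$ determines $x$, and it lies in $A$ only for $x=1$, which gives the zero ideal. So (c) follows from (b) and Proposition 3, with $\mathfrak a^{\varphi,v}$ the ideal whose set of roots is $\Psi(s_0w_\varphi v)$. The theorem is proved. $\square$

## 6. By-products

The same computation gives the ideals explicitly, together with the length formula asserted in [S1].

**Corollary 4.** *Let $w=w_\varphi$ and $v\in M_\varphi$. Then $v\rho\in2A$, and the set of roots of $\mathfrak a^{\varphi,v}$ is*
$$\{\theta\}\ \sqcup\ (\theta-\Phi_w)\ \sqcup\ w\Psi(v).$$
*The roots in this set that are not orthogonal to $\theta$ are exactly those of $\mathfrak a^{\varphi,1}$. Moreover,*
$$\dim\mathfrak a^{\varphi,v}=\ell(s_0wv)=1+L(\varphi)+\ell(v).$$

*Proof.* Keep the notation of the proof of (b). By (1), $\theta\in\Psi(x)$.

By (2), a root $\gamma\in\Delta_1$ lies in $\Psi(x)$ exactly when $(\theta-\gamma,q)<0$, that is, when $\theta-\gamma\in\Phi_w$. Since $\Phi_w\subset\Delta_1$, we get $\Psi(x)\cap\Delta_1=\theta-\Phi_w$.

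By Lemma 1, $w$ maps $\Phi^+\cap\varphi^\perp$ onto $\Delta_0$. For $\beta\in\Phi^+\cap\varphi^\perp$, (2) gives $(\beta,r)=(w\beta,p)<2$. All other positive roots $\beta$ satisfy $(\beta,r)<1$, by (iii). Hence $r\in2A$ and $\Psi(x)\cap\Delta_0=w\Psi(v)$.

The last formula follows from $|\Phi_w|=L(\varphi)$ and Proposition 3. $\square$

Suter's First Sum Formula [S1, Theorem 12] is an input to the proof in [S1], where it is checked type by type. He remarks there that a geometric proof of exhaustiveness would yield it as a consequence, and it now does.

**Corollary 5.**
$$\sum_{\varphi\in\Phi^+\text{ long}}[\widehat W_{\perp\varphi}:W_{\perp\varphi}]=2^l-1.$$

*Proof.* The simplex $2A$ is bounded by walls and has $2^l$ times the volume of $A$. So it contains $2^l-1$ alcoves other than $A$. Apply (b). $\square$
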